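\documentclass{article}

\title{Pinned Distance Sets Using Cell Decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{obs}[thm]{Observation}
\newtheorem{lem}[thm]{Lemma}

\newtheorem*{T1}{Theorem~\ref{thm:main}}

\DeclareMathOperator{\dimH}{dim_H}
\DeclareMathOperator{\spt}{spt}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathcal{S}^1}
\newcommand{\ve}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
Stull proved that if $E\subseteq\R^2$ is analytic and has Hausdorff dimension $s>1$, then the pinned distance set $\Delta_xE$ has Hausdorff dimension at least $\frac{s}{4}+\frac12$ for every $x$ outside a set of dimension at most one. We give a short, elementary proof. It applies a single incidence inequality twice, first to lines and then to circles. The inequality is proved by cutting the plane into dyadic squares of small mass and using Cauchy--Schwarz. No Kolmogorov complexity and no partition of the range of scales is needed.
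\end{abstract}

\section{Introduction}

For $E\subseteq\R^2$ and $x\in\R^2$, the \textit{distance set} and the \textit{pinned distance set} are
\[
\Delta E=\{\|y-z\| : y,z\in E\},\qquad \Delta_xE=\{\|x-y\| : y\in E\}.
\]
The planar form of Falconer's problem \cite{Falconer} asks whether $\Delta E$ has positive length when $E$ is compact and $\dimH(E)>1$. Guth, Iosevich, Ou and Wang \cite{GIOW} proved this for $\dimH(E)>5/4$, and their result holds for pinned distances too. A recent preprint of OpenAI \cite{OpenAI} answers Falconer's question in full; see also \cite{BIY}. That theorem concerns $\Delta E$. As far as we know, it is still open whether $\dimH(E)>1$ forces some $\Delta_xE$ to have dimension one.

Lower bounds for $\dimH(\Delta_xE)$ were found by Keleti and Shmerkin \cite{KS}, Liu \cite{Liu} and Shmerkin \cite{Shmerkin}. As $\dimH(E)$ decreases to one, the best of these tends to $29/42$. Stull \cite{Stull} reached $3/4$ with the following theorem.

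\begin{thm}[Stull]\label{thm:main}
If $E\subseteq\R^2$ is analytic and $\dimH(E)>1$, then
\[
\dimH\Big\{x\in\R^2 : \dimH(\Delta_xE)<\frac{\dimH(E)}{4}+\frac12\Big\}\le 1.
\]
\end{thm}

Stull's proof analyzes the Kolmogorov complexity of a point as a function of the precision, and divides the range of precisions into intervals of several types. Fiedler and Stull \cite{FS} refined these partitions. Iosevich and Yavicoli \cite{IY} combined the resulting estimates with deep incidence theorems to replace $3/4$ by $0.7813\ldots$. For $\dimH(E)$ near one, every proof of Theorem \ref{thm:main} known to us passes through these complexity estimates. We give a direct proof, which does not improve the bound. It uses only the four textbook facts listed in Section \ref{ssec:classical}.

The argument rests on one inequality, Lemma \ref{lem:incidence}. It bounds the mass that a random family of thickened curves can cover, provided that two curves usually cross transversally and that two points rarely lie on one curve. In Section \ref{sec:projections} we apply it to straight tubes. This shows that, after a small set of pairs (point, direction) is deleted, no tube carries much mass.

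In Section \ref{sec:distances} we apply it to annuli. Two points lie in a thin annulus centered at $x$ only if $x$ lies in a thin tube about their perpendicular bisector, so the first application supplies the hypothesis of the second. Section \ref{sec:dimension} passes to Hausdorff dimension by the Borel--Cantelli lemma.

Much of the geometry is borrowed. The plan of estimating distances through bisectors, the exponent in Theorem \ref{thm:projection}, and the mass at which we stop subdividing in Section \ref{sec:distances} all have counterparts in \cite{Stull}. The treatment of rich cells in Lemma \ref{lem:incidence} is a form of the two-pin triangulation argument of Cholak, Cs\"ornyei, N.~Lutz, P.~Lutz, Mayordomo and Stull \cite{CCLLMS}. Counting incidences cell by cell goes back to Clarkson, Edelsbrunner, Guibas, Sharir and Welzl \cite{CEGSW}, and Sz\'ekely \cite{Szekely} used a point-line incidence bound to control rich bisectors. Lemma \ref{lem:radial} is a weak form of a theorem of Orponen \cite{Orponen}, proved here by comparing radial with orthogonal projections, as in \cite{MO,Orponen}. Our contribution is to show that the projection estimate and the distance estimate are two cases of one inequality, in which a single stopping time replaces all the partitions of scales.

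\section{Preliminaries}

\subsection{Measures and dimension}\label{ssec:classical}

An \textit{$s$-Frostman measure} is a compactly supported Borel probability measure $\mu$ on $\R^2$ such that $\mu(B(y,r))\le Cr^s$ for some $C$ and all $y\in\R^2$, $r>0$. We call $(\mu,\nu)$ a \textit{separated pair} if $\mu$ is $s$-Frostman and $\nu$ is $t$-Frostman, with $s,t>1$, and their supports are disjoint subsets of $[0,1)^2$. The constants in $\lesssim$ and $O(\cdot)$ depend only on the measures involved, and $a\approx b$ means $a\lesssim b\lesssim a$. Logarithms are to base two.

A \textit{dyadic square} is a half-open dyadic subsquare of $[0,1)^2$. A \textit{$w$-tube} is the closed $w$-neighborhood of a line, its \textit{axis}. Angles between tubes or directions are the angles between the corresponding lines. We write $de$ for arc length on $\Sph$, and $\pi_x(y)=(y-x)/\|y-x\|$.

We use the following standard results.
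\begin{itemize}
\item[\textup{(F1)}] \textit{Frostman's lemma} \cite[Appendix B]{BP}. If $E\subseteq\R^2$ is analytic and $0<s<\dimH(E)$, then $E$ contains the support of an $s$-Frostman measure.
\item[\textup{(F2)}] \textit{The mass distribution principle} \cite[Chapter 1]{BP}. If a nonzero Borel measure on $D\subseteq\R$ gives mass at most $|I|^\sigma$ to every sufficiently short dyadic interval $I$, then $\dimH(D)\ge\sigma$.
\item[\textup{(F3)}] \textit{Marstrand's projection theorem in $L^2$ form} \cite[Theorem 9.7]{Mattila}. If $\mu$ is $s$-Frostman with $s>1$, then for almost every $e\in\Sph$ the image of $\mu$ under $y\mapsto e\cdot y$ has a density $\mu_e$, and $\int\|\mu_e\|_2^2\,de<\infty$.
\item[\textup{(F4)}] \textit{The Hardy--Littlewood maximal theorem}. The centered maximal function $f^*$ of $f\in L^2(\R)$ satisfies $\|f^*\|_2\lesssim\|f\|_2$.
\end{itemize}

\subsection{An incidence lemma}

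The next lemma concerns a random family of $M$ thickened curves. Informally, we cut the plane into cells of mass $m\approx r^s$. Condition (I2) will force a typical curve to visit only about $m^{-1/2}$ cells, and (I1) will limit its mass in each of them to about $\kappa m$. So the family covers little mass when $M\kappa r^{s/2}$ is small.

\begin{lem}\label{lem:incidence}
Let $\mu$ be an $s$-Frostman measure on $[0,1)^2$ with $s>1$, and let $(\Omega,\omega)$ be a probability space. Let $0<r\le1$ and $M,L,\kappa,\eta>0$. For each $x\in\Omega$, let $A_1(x),A_2(x),\ldots$ be disjoint subsets of $\R^2$, at most $M$ of them non-empty, and let $U_x$ be their union. For $x,x'\in\Omega$, let $N_{x,x'}\subseteq\R^2$. Suppose that the conditions $y\in A_i(x)$ and $y\in N_{x,x'}$ are jointly measurable, and that the following hold.
\begin{itemize}
\item[\textup{(I1)}] For all $y\ne z$,
\[
\omega\{x : y,z\in A_i(x)\text{ for some }i\}\le\kappa\Big(1+\frac{r}{\|y-z\|}\Big).
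\]
\item[\textup{(I2)}] $\iint\mu(N_{x,x'})\,d\omega(x)\,d\omega(x')\le\eta$. Moreover, for all $x,x',i,j$ and all $\ell\ge r$, at most $L$ dyadic squares of side $\ell$ meet each of the three sets $A_i(x)$, $A_j(x')$ and $\R^2\setminus N_{x,x'}$.
\end{itemize}
Then
\[
\Big(\int\mu(U_x)\,d\omega(x)\Big)^2\lesssim\eta+\log(2/r)\,\big(LM^2\kappa^2r^s\big)^{1/3}.
\]
\end{lem}

\begin{proof}
Choose $m\approx r^s$ so that every dyadic square of side less than $2r$ has measure at most $m$. The \textit{cells} are the maximal dyadic squares of measure at most $m$. They partition $[0,1)^2$ and have side at least $r$, so at most $k=\log(2/r)$ side lengths occur. The parent of a cell has measure greater than $m$, so at most $4/m$ cells have any given side $\ell<1$. Hence there are $O(k/m)$ cells.

Let $\lambda>0$. Call a cell $Q$ \textit{rich} for $x$ if $\mu(A_i(x)\cap Q)>0$ for more than $\lambda$ indices $i$. Let $R_x$ be the union of these cells.

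\medskip
\noindent\textit{Cells that are not rich.} Since $s>1$, summing over dyadic annuli gives $\int_{B(y,r)}r\|y-z\|^{-1}\,d\mu(z)\lesssim r^s$. Therefore, for every cell $Q$ and every $y$,
\begin{equation}\label{eq:energy}
\int_Q\Big(1+\frac{r}{\|y-z\|}\Big)\,d\mu(z)\lesssim\mu(Q)+r^s\lesssim m.
\end{equation}
For each $x$, the measure $\mu(U_x\setminus R_x)$ is a sum of $O(\lambda k/m)$ non-zero terms $\mu(A_i(x)\cap Q)$. By Cauchy--Schwarz, (I1) and \eqref{eq:energy},
\begin{align}
\Big(\int\mu(U_x\setminus R_x)\,d\omega\Big)^2
&\lesssim\frac{\lambda k}{m}\int\sum_{Q,i}\mu(A_i(x)\cap Q)^2\,d\omega\notag\\
&\le\frac{\lambda k\kappa}{m}\sum_Q\int_Q\int_Q\Big(1+\frac{r}{\|y-z\|}\Big)\,d\mu(z)\,d\mu(y)\notag\\
&\lesssim k\lambda\kappa.\label{eq:poor}
\end{align}

\noindent\textit{Rich cells.} Fix $x,x'$, and consider the cells that are rich for both and are not contained in $N_{x,x'}$. Each of them meets both $A_i(x)$ and $A_j(x')$ for more than $\lambda^2$ pairs $(i,j)$. There are at most $M^2$ pairs of non-empty sets, and by (I2) each pair arises from at most $kL$ of these cells. So there are at most $kLM^2/\lambda^2$ such cells, and
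\[
\mu(R_x\cap R_{x'})\le\mu(N_{x,x'})+kmLM^2/\lambda^2.
\]
Applying Cauchy--Schwarz in $L^2(\mu)$ to $y\mapsto\omega\{x : y\in R_x\}$ gives
\begin{equation}\label{eq:rich}
\Big(\int\mu(R_x)\,d\omega\Big)^2\le\iint\mu(R_x\cap R_{x'})\,d\omega(x)\,d\omega(x')\le\eta+\frac{kmLM^2}{\lambda^2}.
\end{equation}
The lemma follows from \eqref{eq:poor} and \eqref{eq:rich} with $\lambda=(mLM^2/\kappa)^{1/3}$.
\end{proof}

\section{Projection estimates}\label{sec:projections}

Our first application bounds the mass of a $w$-tube whose direction is known to be typical only at a coarser scale $\theta$. It plays the role of the projection theorem in \cite[Section 3]{Stull}. The parameter $\alpha$ should be thought of as a small loss.

\begin{thm}\label{thm:projection}
Let $\nu$ be a $t$-Frostman measure on $[0,1)^2$ with $t>1$, and let $0<w\le\theta\le\alpha\le1$. There is a Borel set $B\subseteq\R^2\times\Sph$ with $(\nu\times de)(B)\lesssim\alpha^{1/6}\log(2/w)$ such that, for every $w$-tube $T$,
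\[
\nu\{x\in T : (x,e)\notin B\text{ for some }e\text{ with }\angle(e,T)\le\theta\}\lesssim\alpha^{-1}\sqrt{\theta w}.
\]
\end{thm}

We build $B$ by removing heavy tubes greedily. The bound on tubes is then automatic, and Lemma \ref{lem:incidence} shows that little was removed.

\begin{proof}
Partition $\Sph$ into equal arcs of length between $\theta/2$ and $\theta$. Let $\Omega$ be the set of these arcs, with the uniform probability measure $\omega$. Say that a tube $T$ is \textit{along} $J\in\Omega$ if $\angle(e,T)\le\theta$ for some $e\in J$. Put $M=\alpha/\sqrt{\theta w}$.

For each $J$, choose $w$-tubes $T_1,T_2,\ldots$ along $J$, for as long as possible, so that each set
\[
A_i(J)=T_i\setminus(T_1\cup\cdots\cup T_{i-1})
\]
has $\nu$-measure greater than $1/M$. Fewer than $M$ tubes are chosen. Let $U_J$ be their union, and let $B=\bigcup_J(U_J\times J)$. A $w$-tube $T$ is along only $O(1)$ arcs $J$, and for each of them $\nu(T\setminus U_J)\le1/M$. This proves the displayed bound.

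To estimate the measure of $B$, we apply Lemma \ref{lem:incidence} to $\nu$ with $r=w/\theta$. If $y\ne z$ lie in one $w$-tube along $J$, then every direction in $J$ is within angle $O(\theta+w/\|y-z\|)$ of $y-z$. So (I1) holds with $\kappa\approx\theta$.

Let $N_{J,J'}=\R^2$ if some tube along $J$ makes an angle less than $\alpha$ with some tube along $J'$, and let $N_{J,J'}=\emptyset$ otherwise. Since $\theta\le\alpha$, the first case has probability $O(\alpha)$. In the second case, a square of side $\ell\ge r\ge w$ that meets both $A_i(J)$ and $A_j(J')$ lies within $3\ell$ of the axes of both tubes. This confines it to a parallelogram of area $O(\ell^2/\alpha)$. So (I2) holds with $\eta\approx\alpha$ and $L\approx\alpha^{-1}$.

Since $r^t\le r$, we have
\[
LM^2\kappa^2r^t\lesssim\frac1\alpha\cdot\frac{\alpha^2}{\theta w}\cdot\theta^2\cdot\frac w\theta=\alpha.
\]
Lemma \ref{lem:incidence} now gives $(\nu\times de)(B)=2\pi\int\nu(U_J)\,d\omega(J)\lesssim\alpha^{1/6}\log(2/w)$.
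\end{proof}

\section{Distances at a single scale}\label{sec:distances}

Let $(\mu,\nu)$ be a separated pair. Fix $0<\ve<1/10$, and put
\[
\sigma=\frac s4+\frac12-5\ve.
\]
A dyadic interval $I$ is \textit{heavy} for $x$ if $\mu\{y : \|x-y\|\in I\}>|I|^\sigma$. Let $H_n$ be the Borel set of pairs $(x,y)\in\spt\nu\times\spt\mu$ such that $\|x-y\|$ lies in a dyadic interval of length $2^{-n}$ that is heavy for $x$. We show that $H_n$ is small once a small set of directions is discarded.

\begin{thm}\label{thm:distance}
There is a $c>0$ with the following property. For every sufficiently large $n$, there is a Borel set $B_n\subseteq\R^2\times\Sph$ such that $(\nu\times de)(B_n)\le2^{-cn}$ and
\[
(\nu\times\mu)\{(x,y)\in H_n : (x,\pi_x(y))\notin B_n\}\le2^{-cn}.
\]
\end{thm}

The proof uses two elementary facts about annuli, Observations \ref{obs:bisector} and \ref{obs:annuli} in the appendix. By the first, two points at distance $\rho$ on an annulus of thickness $\delta$ confine its center to a tube with $w\approx\delta/\rho$ and $\theta\approx\rho+\delta/\rho$. Then $\sqrt{\theta w}\approx\delta^{1/2}+\delta/\rho$, which is the shape required by (I1), with $r=\delta^{1/2}$.

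\begin{proof}
Let $\delta=2^{-n}$ and $\alpha=\delta^\ve$, and let $C_0\ge1$ be the constant of Observation \ref{obs:bisector}. For each power of two $\rho\in[\delta/\alpha,\alpha]$, apply Theorem \ref{thm:projection} with
\begin{equation}\label{eq:parameters}
w=C_0\delta/\rho,\qquad\theta=C_0(\rho+\delta/\rho),
\end{equation}
and with $2C_0\alpha$ in place of $\alpha$. Let $B_n$ be the union of the resulting sets. There are at most $n$ of them, so $(\nu\times de)(B_n)\lesssim n^2\alpha^{1/6}$.

Partition $[0,1)^2$ into $O(\alpha^{-2})$ squares $P$ of diameter at most $\alpha$. For each such $P$ and each dyadic interval $I$ of length $\delta$, let
\[
A_{I,P}(x)=\{y\in P : \|x-y\|\in I,\ (x,y)\in H_n,\ (x,\pi_x(y))\notin B_n\}.
\]
For fixed $x$ these sets are disjoint. At most $\delta^{-\sigma}$ of the intervals $I$ are heavy for $x$, so at most $M\approx\alpha^{-2}\delta^{-\sigma}$ of the sets are non-empty. The measure to be bounded is $\int\mu(U_x)\,d\nu(x)$, where $U_x$ is their union. We apply Lemma \ref{lem:incidence} with $(\Omega,\omega)=(\spt\nu,\nu)$ and $r=\delta^{1/2}$.

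\medskip
\noindent\textit{Condition} (I1). We claim that, for $y\ne z$,
\begin{equation}\label{eq:collision}
\nu\{x : y,z\in A_{I,P}(x)\text{ for some }I,P\}\lesssim\alpha^{-1}\Big(\delta^{1/2}+\frac{\delta}{\|y-z\|}\Big).
\end{equation}
If $\|y-z\|>\alpha$, the left side is zero. If $\|y-z\|<2\delta/\alpha$, the right side exceeds $1/2$. Otherwise there is a power of two $\rho\in[\delta/\alpha,\alpha]$ with $\rho\le\|y-z\|<2\rho$. Take $w$ and $\theta$ as in \eqref{eq:parameters}, and let $T$ be the $w$-tube about the perpendicular bisector of $y$ and $z$.

Suppose that $y,z\in A_{I,P}(x)$. By Observation \ref{obs:bisector}, $x\in T$, and $e=\pi_x(y)$ satisfies $\angle(e,T)\le\theta$. Also $(x,e)\notin B_n$. By Theorem \ref{thm:projection}, the set of such $x$ has measure
\[
\lesssim\alpha^{-1}\sqrt{\theta w}\lesssim\alpha^{-1}\sqrt{\delta+\delta^2/\rho^2}.
\]
This proves \eqref{eq:collision}, so (I1) holds with $\kappa\approx\alpha^{-1}\delta^{1/2}$.

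\medskip
\noindent\textit{Condition} (I2). Let
\[
N_{x,x'}=\{y : |\det(y-x,y-x')|<\alpha\}.
\]
Fix $x\in\spt\nu$ and $y\in\spt\mu$. Since $\|x-y\|\gtrsim1$, the points $x'$ with $y\in N_{x,x'}$ lie in an $O(\alpha)$-tube about the line through $x$ and $y$. The part of this tube in $[0,1)^2$ is covered by $O(1/\alpha)$ balls of radius $\alpha$, so it has $\nu$-measure $O(\alpha^{t-1})$. By Fubini's theorem we may take $\eta\approx\alpha^{t-1}$. Since $r\ge\delta$, Observation \ref{obs:annuli} lets us take $L\approx\alpha^{-2}$.

\medskip
Finally, $1+s/2-2\sigma=10\ve$, so
\[
LM^2\kappa^2r^s\lesssim\alpha^{-2}\cdot\alpha^{-4}\delta^{-2\sigma}\cdot\alpha^{-2}\delta\cdot\delta^{s/2}=\alpha^{-8}\delta^{10\ve}=\alpha^2.
\]
Lemma \ref{lem:incidence} gives $\big(\int\mu(U_x)\,d\nu\big)^2\lesssim\alpha^{t-1}+n\alpha^{2/3}$. As $\alpha=2^{-\ve n}$ and $t>1$, this bound and the bound for $B_n$ both decay exponentially in $n$.
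\end{proof}

\section{Dimension of pinned distance sets}\label{sec:dimension}

Theorem \ref{thm:main} reduces to the following statement about measures.

\begin{lem}\label{lem:measures}
If $(\mu,\nu)$ is a separated pair, then $\dimH(\Delta_x(\spt\mu))\ge\frac s4+\frac12$ for $\nu$-almost every $x$.
\end{lem}

We carry out the reduction first, and prove the lemma afterwards.

\begin{T1}
If $E\subseteq\R^2$ is analytic and $\dimH(E)>1$, then
\[
\dimH\Big\{x\in\R^2 : \dimH(\Delta_xE)<\frac{\dimH(E)}{4}+\frac12\Big\}\le 1.
\]
\end{T1}

\begin{proof}
For each rational $s\in(1,\dimH(E))$, use (F1) to choose an $s$-Frostman measure $\mu$ with support $F\subseteq E$, and let
\[
X_s=\Big\{x\in\R^2 : \dimH(\Delta_xF)<\frac s4+\frac12\Big\}.
\]
The countably many sets $X_s$ cover the exceptional set in the theorem, so it is enough to show that $\dimH(X_s)\le1$.

A cover of the compact set $\Delta_xF$ by open intervals also covers $\Delta_{x'}F$ for all $x'$ near $x$. Hence the Hausdorff content $\mathcal H^\tau_\infty(\Delta_xF)$ is upper semicontinuous in $x$. The set $X_s$ is the union of the zero sets of these functions over rational $\tau\in(0,\frac s4+\frac12)$, so it is Borel.

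Suppose that $\dimH(X_s)>1$. By (F1), $X_s$ contains the support of a $t$-Frostman measure $\nu$ with $t>1$. Choose distinct points of $\spt\mu$ and $\spt\nu$, restrict the two measures to disjoint closed balls centered at these points, and normalize. After a similarity of the plane, they form a separated pair. Lemma \ref{lem:measures} then gives a point $x\in X_s$ with $\dimH(\Delta_xF)\ge\frac s4+\frac12$, a contradiction.
\end{proof}

\subsection{Proof of Lemma \ref{lem:measures}}

The sets $B_n$ are small with respect to arc length. To see that they are also negligible for the directions $\pi_x(y)$, we use the following case of Orponen's theorem \cite{Orponen}.

\begin{lem}\label{lem:radial}
Let $(\mu,\nu)$ be a separated pair. For $\nu$-almost every $x$, the image of $\mu$ under $\pi_x$ is absolutely continuous with respect to arc length.
\end{lem}

\begin{proof}
Let $e^\perp$ be $e$ rotated by a right angle, and let
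\[
h(x,e)=\sup_{w>0}\,w^{-1}\mu\{y : |e^\perp\cdot(y-x)|<w\}.
\]
This function is lower semicontinuous, hence Borel. For almost every $e$ it equals $2(\mu_{e^\perp})^*(e^\perp\cdot x)$. By (F3), (F4) and Cauchy--Schwarz,
\[
\iint h(x,e)\,d\nu(x)\,de=2\int_{\Sph}\int_\R(\mu_e)^*(u)\,\nu_e(u)\,du\,de\lesssim\int\|\mu_e\|_2\|\nu_e\|_2\,de<\infty.
\]
So $h(x,\cdot)$ is integrable for $\nu$-almost every $x\in\spt\nu$. Fix such an $x$, and let $J$ be an open arc. If $e\in J$, $y\in\spt\mu$ and $\pi_x(y)\in J$, then $|e^\perp\cdot(y-x)|<2|J|$. Thus $\mu(\pi_x^{-1}(J))\le2|J|\,h(x,e)$. Averaging over $e\in J$ gives
\[
\mu(\pi_x^{-1}(J))\le2\int_Jh(x,e)\,de.
\]
The same bound follows for all open subsets of $\Sph$, which implies absolute continuity.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:measures}]
Take $\ve$, $\sigma$, $H_n$ and $B_n$ as in Section \ref{sec:distances}. By Theorem \ref{thm:distance} and the Borel--Cantelli lemma, $\limsup_nB_n$ is $(\nu\times de)$-null. By Fubini's theorem and Lemma \ref{lem:radial}, for $(\nu\times\mu)$-almost every $(x,y)$ we have $(x,\pi_x(y))\notin B_n$ for all large $n$. The second bound of Theorem \ref{thm:distance}, with Borel--Cantelli again, now shows that almost every $(x,y)$ lies in only finitely many $H_n$.

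Hence, for $\nu$-almost every $x$, there is an $n_0$ such that
\[
Y=\{y\in\spt\mu : (x,y)\notin H_n\text{ for all }n\ge n_0\}
\]
has positive $\mu$-measure. Consider the image of $\mu|_Y$ under $y\mapsto\|x-y\|$, and a dyadic interval $I$ of length at most $2^{-n_0}$. The image gives $I$ no mass if $I$ is heavy for $x$, and mass at most $|I|^\sigma$ otherwise. By (F2), $\dimH(\Delta_x(\spt\mu))\ge\sigma$. Letting $\ve\to0$ along a sequence completes the proof.
\end{proof}

\appendix
\section{Appendix}

Both observations come from the identity
\begin{equation}\label{eq:identity}
\|x-y\|^2-\|x-z\|^2=2(y-z)\cdot(p-x),\qquad\text{where }p=\frac{y+z}{2}.
\end{equation}

\begin{obs}\label{obs:bisector}
For every separated pair $(\mu,\nu)$ there is a constant $C_0\ge1$ such that the following holds. Let $x\in\spt\nu$ and $y,z\in\spt\mu$. Suppose that $\|x-y\|$ and $\|x-z\|$ differ by at most $\delta$, and that $0<\rho\le\|y-z\|\le2\rho$. Then $x$ is within $C_0\delta/\rho$ of the perpendicular bisector of $y$ and $z$, and $\pi_x(y)$ makes an angle of at most $C_0(\rho+\delta/\rho)$ with it.
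\end{obs}

\begin{proof}
Let $u=(y-z)/\|y-z\|$. The distance from $x$ to the bisector is $|u\cdot(p-x)|$, which is $O(\delta/\rho)$ by \eqref{eq:identity}. Since $\|y-p\|\le\rho$, it follows that $|u\cdot(y-x)|\lesssim\rho+\delta/\rho$. Dividing by $\|y-x\|\gtrsim1$ bounds the sine of the angle.
\end{proof}

\begin{obs}\label{obs:annuli}
Let $x,x'\in[0,1)^2$ and $0<\alpha\le1$, and let $I,I'$ be intervals of length at most $\ell$. Then only $O(\alpha^{-2})$ dyadic squares of side $\ell$ meet each of the sets
\[
\{y : \|x-y\|\in I\},\qquad\{y : \|x'-y\|\in I'\},\qquad\{y : |\det(y-x,y-x')|\ge\alpha\}.
\]
\end{obs}

\begin{proof}
In each such square, choose a point of the third set. Let $y,z$ be two chosen points at which the determinant has the same sign. The determinant is an affine function of the point, so their midpoint $p$ satisfies $|\det(p-x,p-x')|\ge\alpha$. Both $\|x-y\|$ and $\|x-z\|$ are within $2\ell$ of $I$, and likewise for $x'$ and $I'$. By \eqref{eq:identity},
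\[
|(y-z)\cdot(p-x)|\lesssim\ell\qquad\text{and}\qquad|(y-z)\cdot(p-x')|\lesssim\ell.
\]
Cramer's rule gives $\|y-z\|\lesssim\ell/\alpha$. So all the squares lie in two discs of radius $O(\ell/\alpha)$, one for each sign.
\end{proof}

\end{document}
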